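\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}

\newcommand{\bz}{\mathbb Z}
\newcommand{\br}{\mathbb R}
\newcommand{\cb}{\mathcal{CB}}
\newcommand{\cp}{\mathcal P}
\newcommand{\cf}{\mathcal F}
\newcommand{\hh}{\mathfrak h}
\newcommand{\ch}{\mathbf c}
\newcommand{\lin}[1]{\langle #1\rangle}
\DeclareMathOperator{\Mod}{Mod}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Fact}[Thm]{Fact}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\title{Finite rigidity of the compression body graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a closed, orientable surface $S$ of genus at least two, we show that the compression body graph $\cb(S)$ is exhausted by finite rigid subgraphs. We also show that an edge-preserving self-map of $\cb(S)$ is induced by a homeomorphism as soon as it is locally injective on one fixed finite subgraph, or finite-to-one on a single ball of radius three.
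\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a closed, connected, orientable surface of genus $g=g(S)$. An \emph{$S$-compression body} is a $3$-manifold built from $S\times[0,1]$ by attaching $2$-handles along disjoint curves in $S\times\{0\}$ and capping off spheres with balls. We identify $S$ with $S\times\{1\}$ and call the rest of the boundary \emph{interior}. A \emph{meridian} is an essential simple closed curve on $S$ that bounds a disk. Up to homeomorphisms that restrict to the identity on $S$, compression bodies are partially ordered by inclusion. The \emph{compression body graph} $\cb(S)$ has a vertex for each compression body other than $S\times[0,1]$, and an edge for each pair of distinct comparable vertices.

A homeomorphism $S\to S'$ induces an isomorphism $\cb(S)\to\cb(S')$, which we call \emph{geometric}. Biringer and Vlamis \cite{BV} introduced $\cb(S)$ and proved that all its automorphisms are geometric when $g\geq2$. We prove that the conclusion holds for maps that are defined only on a finite subgraph and are only locally injective.

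All subgraphs below are induced. A map of graphs is \emph{edge-preserving} if it takes adjacent vertices to adjacent vertices, and \emph{locally injective} if it is injective on the star of each vertex. Nothing is assumed about non-adjacency.

\begin{Thm}\label{main}
Let $g(S)\geq2$. There are finite subgraphs $X_1\subset X_2\subset\cdots$ with union $\cb(S)$ and with the following property. If $S'$ is a closed, orientable surface with $g(S')\leq g(S)$, then every locally injective, edge-preserving map $X_k\to\cb(S')$ is the restriction of a unique geometric isomorphism.
\end{Thm}

In particular, every injective simplicial self-map of $\cb(S)$ is geometric. For a map defined on the whole graph, it is enough to rule out collapsing in one place.

\begin{Thm}\label{endo}
Let $g(S)\geq2$ and $g(S')\leq g(S)$. For an edge-preserving map $f\colon\cb(S)\to\cb(S')$, the following are equivalent:
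\begin{enumerate}
\item $f$ is a geometric isomorphism;
\item the restriction of $f$ to the finite graph $X_1$ is locally injective;
\item $f$ is finite-to-one on some ball of radius $3$;
\item for some handlebody $H$, the map $f$ is finite-to-one on the set of compression bodies that share a meridian with $H$.
\end{enumerate}
\end{Thm}

The genus restrictions are sharp, and some condition against collapsing is needed. The compression body graph of a torus has no edges. If $g(S')>g(S)$, there are uncountably many embeddings of $\cb(S)$ in $\cb(S')$. In every genus $g\geq2$ there are \emph{surjective} edge-preserving self-maps that are not automorphisms. These examples are given in \S\ref{sec:examples}. In genus two the radius in (3) cannot be lowered to $1$; we do not know whether radius $2$ suffices for an arbitrary center.

The model for these theorems is the curve graph. Ivanov's computation of its automorphisms \cite{Iv} was extended to locally injective maps by Shackleton \cite{Sh}. Aramayona and Leininger \cite{AL1,AL2} introduced finite rigid sets and exhausted the curve graph by them. Hern\'andez Hern\'andez \cite{HH1,HH2} showed that, in genus at least three, a finite set generates the curve graph under the operation of taking unique common neighbors, and that all edge-preserving self-maps are geometric. Related results are due to de Pool \cite{dP} for non-separating curves, and to Hensel \cite{Hen} for superinjective maps of the disk graph. On the coarse side, $\cb(S)$ is hyperbolic and has infinite diameter by Maher and Schleimer \cite{MS}.

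The proof in \cite{BV} recognizes vertices through join decompositions of their links, and these are not preserved by embeddings in general. We use instead a point-line geometry, which is another way of recording the torus complex of \cite{BV}. A \emph{point} is a non-separating curve on $S$, and a \emph{line} is a one-holed torus in $S$, both up to isotopy. A point is \emph{on} a line if it can be isotoped into it. This geometry turns out to be finitely generated, as the rational projective plane is.

\begin{Thm}\label{gen}
For $g(S)\geq2$, there is a finite set of points from which every point can be obtained by repeatedly drawing the line through two known points and marking the common point of two known lines, whenever these exist.
\end{Thm}

\subsection{Sketch of the proofs}
Section \ref{sec:cb} describes the maximal cliques of $\cb(S)$. A vertex of such a clique can be replaced by either one other vertex or infinitely many. In Section \ref{sec:height} we use the possible patterns to show that a map which does not collapse too much preserves height, and takes suitable points and lines to points and lines.

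Section \ref{sec:torus} concerns only points and lines. We show that a small grid of lines detects intersection numbers zero and one, using a proposition of \cite{BV} on triangles, and we prove Theorem \ref{gen}. In Section \ref{sec:anchor} we convert that theorem into a finite set of vertices $A$ that determines the rest of $\cb(S)$. Section \ref{sec:proof} shows that our maps agree with a homeomorphism on $A$, which finishes the proof.

\section{Compression bodies}\label{sec:cb}

From now on $g\geq2$ and $n=2g-1$. Curves are essential, simple, closed and taken up to isotopy. They are \emph{disjoint} if their geometric intersection number $i(\cdot,\cdot)$ is zero. The Dehn twist about $a$ is $t_a$, and $\Mod(S)$ includes the orientation-reversing classes. Standard facts about curves, including the change of coordinates principle, can be found in \cite{FM}.

For a closed, orientable surface $F$ of positive genus, let $\cp(F)$ be the poset of $F$-compression bodies, including the trivial one, written $0$. The body obtained by compressing disjoint curves $a_1,\dots,a_k$ is $F[a_1,\dots,a_k]$. The following facts come from \cite[\S2]{BV}.

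\begin{itemize}
\item[(C1)] We have $C\leq D$ if and only if every meridian of $C$ is a meridian of $D$. The body $F[a_1,\dots,a_k]$ is the least one in which all the $a_i$ are meridians.
\item[(C2)] Two bodies whose interior boundary components have the same genera lie in the same $\Mod(F)$-orbit.
\item[(C3)] If $F_1,\dots,F_r$ are the interior boundary components of $C$, then gluing identifies $\prod_i\cp(F_i)$ with $\{D: D\geq C\}$.
\item[(C4)] If $a$ is separating, it is the only meridian of $S[a]$. If $a$ is a point, the other meridians of $S[a]$ are the boundaries of the lines through $a$.
\item[(C5)] The poset $\cp(F)$ is graded by a \emph{height} $\hh$. Its maximal elements are the handlebodies, of height $2g(F)-1$. If $g(F)\geq2$, the elements of height one are the $F[s]$ with $s$ separating. Those of height two are the $F[a]$ with $a$ non-separating and the $F[s,t]$ with $s,t$ distinct, disjoint and separating.
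\item[(C6)] If two meridians $s,b$ of $C$ intersect and are in minimal position, then some arc of $b\smallsetminus s$ returns to the same side of $s$, and its union with either arc of $s$ joining its endpoints is a meridian of $C$ other than $s$.
\end{itemize}

The identification in (C3) is an isomorphism of posets because the fundamental group of each glued piece is a free factor of $\pi_1D$. Elements of height one are called \emph{atoms}, and we identify a curve $a$ with the vertex $S[a]$.

Two distinct points $x,y$ on a line fill it, so they lie on no other line. We call them \emph{collinear} and write $\lin{x,y}$ for the line. They have nonzero algebraic intersection number, so they are not meridians of a common compression body. By (C4), their only common neighbor in $\cb(S)$ is $\partial\lin{x,y}$. A curve bounds at most one line when $g\geq3$, while a separating curve bounds two when $g=2$. In either case, two points above a common atom are collinear or disjoint, and distinct lines through a point have distinct boundaries.

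\begin{Lem}\label{isolate}
If $D\in\cp(F)$ has height at most one, there is a finite set of $F$-handlebodies whose common lower bounds are exactly the elements $\leq D$. For $D=0$, two handlebodies suffice.
\end{Lem}

\begin{proof}
There are $F$-handlebodies $V_1,V_2$ such that every meridian of $V_1$ meets every meridian of $V_2$ at least twice. This is clear for a torus. In higher genus it follows from Hempel's theorem \cite{Hem} that there are Heegaard splittings of arbitrarily large distance. This settles the case $D=0$. If $D$ is a solid torus, take $\{D\}$.

Suppose $D=F[s]$ has interior boundary $F_1\sqcup F_2$. Choose such pairs $V_1,V_2$ for $F_1$ and $W_1,W_2$ for $F_2$. It suffices to show that $s$ is the only common meridian of the four handlebodies $(V_i,W_j)$. Any other curve disjoint from $s$ is essential in $F_1$ or $F_2$, and so is not a common meridian. If $b$ crosses $s$, close up the arcs of $b\smallsetminus s$ to loops on $F_1$ and $F_2$. Any two of these meet at most once, so for some $i,j$ none of them is a meridian of $V_i$ or of $W_j$. By (C6), $b$ is not a meridian of $(V_i,W_j)$.
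\end{proof}

\subsection{Chambers}
We borrow some language from buildings. A \emph{chamber} is a maximal flag $\ch=(C_1<\dots<C_n)$ of vertices, or equivalently a maximal clique of $\cb(S)$. Put $C_0=0$. A \emph{gallery} is a sequence of chambers in which consecutive terms differ in at most one vertex.

\begin{Lem}\label{gallery}
Any two chambers are joined by a gallery.
\end{Lem}

\begin{proof}
We induct on the genus, the analogous statement for a torus being trivial. Chambers with a given first vertex are the maximal flags of a product $\cp(F_1)\times\cp(F_2)$, so they are shuffles of a maximal flag from each factor. Exchanging consecutive steps in different factors changes one vertex. Once the steps in one factor have been moved to the end, the flag in that factor can be changed at will, by induction. So all these chambers are joined by galleries.

If two atoms lie below a common vertex of height two, they begin chambers that differ only in the first vertex. This applies to disjoint separating curves, and to the boundaries of two lines through a point. The lemma follows, since every separating curve is disjoint from the boundary of some line, and any two points are joined by a sequence of points in which consecutive terms meet once.
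\end{proof}

The $i$-th \emph{step} $C_{i-1}<C_i$ of a chamber either \emph{splits} an interior boundary component in two or \emph{fills} a torus. There are $g-1$ splits and $g$ fills. If $\Lambda$ is the set of indices of the splits, then the number of interior boundary components of $C_k$ is
\begin{equation}\label{count}
1+2\,\big|\Lambda\cap[1,k]\big|-k .
\end{equation}
So $\Lambda$ is a \emph{ballot set}: a $(g-1)$-element subset of $\{1,\dots,n-1\}$ with $|\Lambda\cap[1,k]|\geq k/2$ for all $k<n$.

The $i$-th \emph{panel} of $\ch$ is the set of vertices that form a chamber with the $C_j$, $j\neq i$. It is \emph{thick} if it is infinite. Let $\Theta(\ch)$ be the set of indices of the thick panels.

\begin{Lem}\label{panel}
The $n$-th panel is thick. For $i<n$, the $i$-th panel is thick if step $i$ is a split and step $i+1$ acts on one of the two components it creates. Otherwise it has exactly two elements.
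\end{Lem}

\begin{proof}
A torus has infinitely many fillings. For $i<n$, apply (C3) to $C_{i-1}$. If the two steps occur in different factors, there are exactly two intermediate bodies. Otherwise the panel is the set of atoms below some $F[a]$ or $F[s,t]$ as in (C5). The first set is infinite by (C4). The second contains the band sums of $s$ and $t$ along arcs in the subsurface between them. This subsurface has positive genus, so there are infinitely many of these.
\end{proof}

In particular, the first panel is always thick and the $(n-1)$-st never is. Moreover $\Theta(\ch)\subset\Lambda\cup\{n\}$. Call $\ch$ \emph{full} if equality holds, that is, if $|\Theta(\ch)|=g$.

Every ballot set is the set of splits of a full chamber. To see this, write it as a word of length $n$ in the letters $\mathsf s$ (split) and $\mathsf f$ (fill). Cutting the word where \eqref{count} first returns to $1$ expresses it as $\mathsf s\,w_1w_2$, where $w_1,w_2$ are such words for genera $g_1,g_2$ with $g_1+g_2=g$; the word for genus one is $\mathsf f$. Split $S$ into pieces of these genera, and inductively compress the first piece completely and then the second.

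\section{Height is preserved}\label{sec:height}

We treat Theorems \ref{main} and \ref{endo} together. A \emph{partial map} is an edge-preserving map $\phi$ from a subgraph of $\cb(S)$ to $\cb(S)$. Given a family $\cf$ of partial maps, a statement about $\phi$ holds \emph{eventually} if there is a finite set of vertices $Y$ such that it holds for every $\phi\in\cf$ whose domain contains $Y$. If finitely many statements each hold eventually, so does their conjunction.

Fix a handlebody $H$, and let $B$ be the set of vertices that share a meridian with $H$. This is the ball of radius two about $H$. A \emph{test sequence} is an injective map $q\colon\bz\to B$ whose terms have a common neighbor.

\begin{Def}
The family $\cf$ is \emph{tame} if, for every finite collection of test sequences and every $N$, there is an $N$-element set $I\subset\bz$ such that eventually $\phi\circ q$ is injective on $I$ for each $q$ in the collection.
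\end{Def}

There are two examples. The family of all locally injective partial maps is tame, and any $I$ will do. The family consisting of one edge-preserving self-map of $\cb(S)$ that is finite-to-one on $B$ is also tame. Here $I$ can be chosen one element at a time, as each choice excludes only finitely many integers.

Fix a tame family $\cf$. The goal of this section is the following.

\begin{Prop}\label{height}
For every vertex $C$, eventually $\hh(\phi(C))=\hh(C)$.
\end{Prop}

\begin{proof}
A partial map takes chambers to chambers, so each chamber in its domain gives a permutation of the heights $1,\dots,n$. Chambers that differ in one vertex give the same permutation. Let $\sigma=\sigma_\phi$ be the permutation given by a fixed base chamber. By Lemma \ref{gallery}, for each $C$ we eventually have $\hh(\phi(C))=\sigma(\hh(C))$. We must show that eventually $\sigma$ is the identity.

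If $\ch$ is a chamber with $C_2\leq H$, then its first panel lies below $C_2$ and its other panels lie above $C_1$. So each thick panel contains a test sequence. A panel with three elements is thick, so eventually $\sigma(\Theta(\ch))\subset\Theta(\phi(\ch))$. If $\ch$ is full, it follows that $\phi(\ch)$ is full and that equality holds.

\smallskip
\emph{Step 1: $\sigma$ preserves each of the sets $\{1,n\}$, $\{n-1\}$ and $\{2k,2k+1\}$, $1\leq k\leq g-2$.}
By (C2), each ballot set comes from a full chamber ending at $H$. So eventually $\sigma$ permutes the sets $\Lambda\cup\{n\}$, where $\Lambda$ is a ballot set. It therefore preserves the number $\nu(i)$ of these sets that contain $i$.

For $i\leq n-2$, replacing $i+1$ by $i$ injects the ballot sets containing $i+1$ but not $i$ into those containing $i$ but not $i+1$. For odd $i$, the set $\Lambda_0=\{1,3,\dots,n-2\}$ is not in the image. Step 1 follows, since
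\[
\nu(n)=\nu(1)>\nu(2)\geq\nu(3)>\nu(4)\geq\nu(5)>\dots>\nu(n-1).
\]

\emph{Step 2: $\sigma$ does not exchange $2k$ and $2k+1$, for $1\leq k\leq g-2$.}
Let $\ch$ be a chamber that alternately splits off a torus and fills it. It is full, with set of splits $\Lambda_0$. Let $\ch'$ be built in the same way, except that steps $2k-1,\dots,2k+2$ split off two tori in succession and then fill them in the reverse order. It is full, with set of splits $\Lambda'=(\Lambda_0\smallsetminus\{2k+1\})\cup\{2k\}$. In both chambers, the vertex of height $2k+1$ has interior boundary of genera $1$ and $g-k-1$. By (C2) we may assume that these are the same vertex $C$, and that $C\leq H$.

If $\sigma$ exchanges $2k$ and $2k+1$, then
\[
\sigma^{-1}\{1,\dots,2k\}=\{\sigma^{-1}(1)\}\cup\{2,\dots,2k-1\}\cup\{2k+1\}.
\]
This set contains $k+1$ elements of $\Lambda_0\cup\{n\}$ and $k$ elements of $\Lambda'\cup\{n\}$. So the full chambers $\phi(\ch)$ and $\phi(\ch')$ have different numbers of splits among their first $2k$ steps. They have the same vertex $\phi(C)$ of height $2k$, which contradicts \eqref{count}.

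\smallskip
\emph{Step 3: $\sigma$ does not exchange $1$ and $n$.}
Suppose it does. If $g\geq3$, take $s<C<H$ with $\hh(s)=1$ and $\hh(C)=n-2$. There are infinitely many vertices of height $n-1$ above $C$, and by tameness some three of them eventually have distinct images. These images lie between $\phi(C)$, of height $n-2$, and the handlebody $\phi(s)$. But an $(n-1)$-st panel has only two elements.

If $g=2$, take an atom $s<H$, and on each side of $s$ choose four points whose images are eventually distinct. All the images are points, and are meridians of the handlebody $\phi(s)$. So no two distinct images are collinear. If $x,y$ are on opposite sides of $s$, then $\phi(x),\phi(y)$ lie above the atom $\phi(S[x,y])$, and hence are disjoint. Among any four distinct curves on $S$, two intersect. We thus get two intersecting pairs of images that fill disjoint subsurfaces. Both subsurfaces have negative Euler characteristic and neither is a pair of pants, so both are one-holed tori. This gives two distinct collinear images, a contradiction.
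\end{proof}

An \emph{$H$-line} is a line whose boundary is a meridian of $H$. By (C4), every line through a meridian of $H$ is an $H$-line.

\begin{Lem}\label{points}
If $T$ is an $H$-line, then eventually $\phi(\partial T)$ bounds a line $\phi(T)$ with the following property: for each point $x$ on $T$, eventually $\phi(x)$ is a point on $\phi(T)$.
\end{Lem}

\begin{proof}
Every vertex above $\partial T$ lies in $B$. Extend $\partial T<x$ to a full chamber $\ch$ with set of splits $\Lambda_0$. By tameness and Proposition \ref{height}, eventually $\Theta(\phi(\ch))$ contains $3,5,\dots,n$, and it always contains $1$. So $\phi(\ch)$ is full and its second step is a fill. Hence $\phi(x)$ has connected interior boundary, and is a point by (C5). By (C4), $\phi(\partial T)$ bounds a line through it. This proves the lemma when $g\geq3$.

When $g=2$ we must choose a side. Take three points in the complement of $T$ whose images are eventually distinct. Two of the images lie on the same side of $\phi(\partial T)$; let $\phi(T)$ be the other side. Eventually $\phi(x)$ has a common upper bound with each of these two images, so it lies on $\phi(T)$.
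\end{proof}

\section{The torus geometry}\label{sec:torus}

The points on a line, joined when they meet once, form a Farey graph. This graph has no clique with four vertices, and two distinct vertices have at most two common neighbors. We will use the following result of Biringer and Vlamis.

\begin{Fact}[{\cite[Proposition 4.2]{BV}}]\label{triangle}
If three distinct points are pairwise collinear but do not lie on one line, then at most one of the three pairs meets more than once.
\end{Fact}

\subsection{Grids}

\begin{Lem}\label{four}
Suppose a point $x$ is not on a line $L$, but is collinear with four points of $L$. Then there is a point $q$ on $L$ such that $i(x,y)=i(q,y)$ for all $y$ on $L$. The points of $L$ collinear with $x$ are exactly the Farey neighbors of $q$.
\end{Lem}

\begin{proof}
Put $x$ in minimal position with $\partial L$. Each arc of $x\cap L$ is disjoint from a unique point $q_k$ of $L$, and $i(x,y)=\sum_k i(q_k,y)$ for $y$ on $L$. Two of the four points, say $y_1,y_2$, meet at least twice, so $i(x,y_1)=i(x,y_2)=1$ by Fact \ref{triangle}. The second equality shows that no $q_k$ equals $y_1$. The first then shows that there is only one arc, and this gives $q$.

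Every Farey neighbor of $q$ meets $x$ once, and so is collinear with $x$. Any other point $y$ of $L$ collinear with $x$ would have $i(q,y)=i(x,y)\geq2$. By Fact \ref{triangle} it would then be adjacent to every Farey neighbor of $q$, which is impossible.
\end{proof}

\begin{Lem}\label{grid}
Let $L\neq L'$ be lines through a point $p$, and let $x$ be a point on neither. Suppose that there are five lines through $x$, none through $p$, each of which shares a point with $L$ and a point with $L'$. Then $i(x,p)=0$, and every point of $L$ collinear with $x$ meets each of $p$ and $x$ once.
\end{Lem}

\begin{proof}
The five lines meet $L$ in distinct points $y_k$ and $L'$ in distinct points $y_k'$. Lemma \ref{four} gives points $q$ on $L$ and $q'$ on $L'$. Applying Fact \ref{triangle} to $p,y_k,y'_k$ shows that $p$ meets $y_k$ or $y_k'$ once, for each $k$. So $p$ has three Farey neighbors in common with $q$, or three in common with $q'$. Hence $p=q$ or $p=q'$. In both cases $i(x,p)=0$, so $i(q,p)=0$ and $q=p$. Now apply Lemma \ref{four}.
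\end{proof}

\subsection{Two-holed tori}
A \emph{chain} is a triple of points $(b,a,c)$ such that $a$ meets each of $b,c$ once, and $b,c$ are distinct and disjoint with non-separating union. Its \emph{plane} $\Sigma$ is a regular neighborhood of $a\cup b\cup c$. The planes are exactly the two-holed tori in $S$ with non-separating boundary curves. Recording $a$ by the two lines $\lin{a,b}$ and $\lin{a,c}$ is the idea of a \emph{sharing pair}, due to Brendle and Margalit \cite{BM}.

We describe the lines in $\Sigma$ by point-pushing; compare \cite{KLS}. Let $\mathbb T=(\br^2\smallsetminus\bz^2)/\bz^2$, and let $U$ be its universal cover, with the flat metric. The metric completion of $U$ adds \emph{cusps}, which lie over $\bz^2$. A \emph{segment} is a straight path between two cusps with no cusp in its interior. Its \emph{direction} is a primitive integer vector, up to sign. For each direction $r$, fix a straight closed curve $\gamma_r\subset\mathbb T$ in that direction.

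Identify the interior of $\Sigma$ with $\mathbb T$ punctured at the image of a base point of $U$. Dragging this second puncture identifies it with $\mathbb T$ punctured at the image of any $z\in U$, uniquely up to isotopy. Taking $z$ very close to a cusp $u$ turns $\gamma_r$ into a point $u[r]$ in $\Sigma$. These points have two properties.

\begin{itemize}
\item[(M1)] As $r$ varies, the $u[r]$ are the points on a line in $\Sigma$, with their usual Farey labels. We call this line $u$ as well.
\item[(M2)] If a segment of direction $r$ joins $u$ to $v$, then $u[r]=v[r]$. If moreover $\det(r,r')=\pm1$, then $(u[r'],u[r],v[r'])$ is a chain with plane $\Sigma$.
\end{itemize}

The line in (M1) is the complement of a small disk containing both punctures. For (M2), drag $z$ along the segment. Its image misses $\gamma_r$ and crosses $\gamma_{r'}$ once. At the moment of crossing, $u[r']$ and $v[r']$ are the parallel copies of $\gamma_{r'}$ on the two sides of the puncture. We call $u[r]$ the \emph{point of the segment}.

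Given a segment $uv$, choose integral affine coordinates with $u=(0,0)$ and $v=(1,0)$. The strips $\br\times(0,1)$ and $\br\times(-1,0)$ lift to strips in $U$ adjacent to $uv$. Their far sides carry cusps $(k,1)$ and $(k,-1)$, $k\in\bz$, which we call the \emph{apexes} of $uv$. Each apex is joined by segments to $u$, to $v$, and to the next apex on its side. By (M2), the apexes $(k,1)$ all pass through one point $a'$ of direction $(1,0)$, and likewise the apexes $(k,-1)$ pass through a point $a''$. Put $a=u[1,0]$, $b_k=u[k,1]$ and $c_k=v[k,1]$. Then
\begin{equation}\label{ladder}
\begin{gathered}
\text{the line $(k,1)$ contains $b_k$, $c_{k-1}$ and $a'$,}\\
\text{the line $(-k,-1)$ contains $b_k$, $c_{k+1}$ and $a''$.}
\end{gathered}
\end{equation}
Also, $(b_0,a,c_0)$, $(a,b_0,a')$ and $(a,b_0,a'')$ are chains with plane $\Sigma$. By change of coordinates, any given chain can be taken to be $(b_0,a,c_0)$.

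Call a set $K$ of points and lines \emph{closed} if it satisfies the following rules.
\begin{itemize}
\item[(R1)] A line through two distinct points of $K$ is in $K$.
\item[(R2)] If $(b,a,c)$ is a chain and $\lin{a,b},\lin{a,c}\in K$, then $a\in K$.
\end{itemize}
By (M2), a closed set that contains both ends of a segment contains the point of the segment.

\begin{Lem}\label{plane}
For every chain $(b,a,c)$ there is a finite set of points on the lines $\lin{a,b}$ and $\lin{a,c}$ such that any closed set containing it contains all the points on $\lin{a,b}$, $\lin{a,c}$ and $\lin{t_b^{\pm1}a,c}$.
\end{Lem}

\begin{proof}
Let $K$ be closed. Call a segment \emph{complete} if its ends and all its apexes are in $K$. We make three observations about an arbitrary segment $uv$, in the coordinates above.

\smallskip
(i) \emph{If $K$ contains $u$, $v$ and two consecutive apexes on each side, then $uv$ is complete.} Indeed $a',a''\in K$. By \eqref{ladder} and the two rules, if one of
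\[
(k,1),\quad c_{k-1},\quad (2-k,-1),\quad b_{k-2},\quad (k-2,1)
\]
is in $K$, then they all are. Starting from two consecutive values of $k$, this reaches every apex.

\smallskip
(ii) \emph{Let $w$ be the apex $(0,1)$. If $uv$ is complete and $u[-1,2]\in K$, then $uw$ is complete.} The apexes of $uw$ are the cusps $(\pm1,k)$ on the two vertical strips adjacent to $uw$. Each of these strips overlaps the upper strip of $uv$ in a unit square. So $(1,0)$ is $v$, while $(1,1)$ and $(-1,1)$ are apexes of $uv$. The apex $(-1,2)$ passes through $u[-1,2]$ and through $w[-1,1]$, which is the point of the segment $wv$. All four cusps are therefore in $K$, and (i) applies.

The affine map $(x,y)\mapsto(1-x-y,y)$ exchanges $u$ and $v$, and fixes $w$ and the direction $(-1,2)$. So (ii) also holds with $u$ and $v$ exchanged.

\smallskip
(iii) \emph{Let $z$ be the apex $(1,-1)$. If the sides of the triangle $uvz$ are complete, so are the sides of $uvw$.} The segment $uz$ has an apex at $(1,-2)$, so $u[-1,2]\in K$. The segment $vz$ has an apex at $(2,-2)$, so $v[-1,2]\in K$. Now apply (ii).

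\smallskip
Take $(b,a,c)=(b_0,a,c_0)$, and suppose $K$ contains the points $u[p,q]$ and $v[p,q]$ with $|p|,|q|\leq2$. By (R1), it contains $u$, $v$ and the apexes $(0,\pm1)$, $(1,\pm1)$. By (i) and (ii), the sides of $uvw$ are complete. The segments of directions $(1,0)$, $(0,1)$, $(1,-1)$ triangulate the completion of $U$, and any two adjacent triangles are as in (iii) in suitable coordinates. So every cusp is in $K$, and hence so is every point on the corresponding lines. Finally, $\lin{t_b^{\pm1}a,c}$ are the apexes $(1,1)$ and $(1,-1)$, in some order.
\end{proof}

\subsection{The proof of Theorem \ref{gen}}
Let $G=\{e_0,\dots,e_{2g}\}$ be the Humphries curves. Thus $e_k$ meets $e_{k+1}$ once for $1\leq k<2g$, the curve $e_0$ meets $e_4$ once, and all other pairs are disjoint. The intersection graph of $G$ is a tree, and each path with three vertices is a chain. The twists about $G$ generate the orientation-preserving mapping class group \cite[Chapter 4]{FM}. A \emph{$G$-line} is the line through two intersecting curves of $G$. Theorem \ref{gen} follows from the next statement.

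\begin{Prop}\label{closed}
There is a finite set $A_0\supset G$ of points on $G$-lines such that every closed set containing $A_0$ contains all points and all lines.
\end{Prop}

\begin{proof}
Let $A_0$ consist of $G$ and the sets given by Lemma \ref{plane} for the chains in $G$. Let $K\supset A_0$ be closed. Call a mapping class $h$ \emph{good} if $h^{-1}K$ contains all points on all $G$-lines. The identity is good.

Suppose $h$ is good and $b\in G$. A $G$-line is preserved by $t_b$ unless it is $\lin{a,c}$ for a chain $(b,a,c)$ in $G$, and then its image under $t_b^{\pm1}$ is $\lin{t_b^{\pm1}a,c}$. Applying Lemma \ref{plane} to the closed set $h^{-1}K$ shows that $ht_b^{\pm1}$ is good. So all orientation-preserving classes are good. They act transitively on points, so $K$ contains all points, and by (R1) all lines.
\end{proof}

\section{A finite set determines the graph}\label{sec:anchor}

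Let $T$ be a line, and let $F$ be the interior boundary component of $S[\partial T]$ that comes from $S\smallsetminus T$. By (C3), the bodies containing $\partial T$ are the pairs $(x,D)$, where $x$ is $0$ or a point on $T$, and $D\in\cp(F)$. Here $(0,0)=\partial T$ and $(x,0)=x$. For a point $x$, the pairs $(x,D)$ are exactly the bodies containing $x$.

Put $m=2g-3$. A \emph{scaffold} in a poset isomorphic to $\cp(F)$ is a pair of maximal flags $0<D_1<\dots<D_m$ and $0<D_1'<\dots<D_m'$ such that $0$ is the only common lower bound of $D_m$ and $D'_m$. Scaffolds exist by Lemma \ref{isolate}.

Fix a scaffold for the line $T_0=\lin{e_1,e_2}$. If $g=2$, use the solid tori with meridians $e_0$ and $e_4$. If $g\geq3$, use flags that alternately split off a torus and fill it; then each $(0,D_i)$ and $(0,D_i')$ is obtained by compressing a disjoint collection of points and boundaries of lines. Let $A$ consist of these vertices, together with $\partial T_0$ and $A_0$.

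A finite subgraph $Z\supset A$ is \emph{anchored} if the inclusion is the only edge-preserving map $Z\to\cb(S)$ that fixes $A$ pointwise. A finite union of anchored subgraphs is anchored.

\begin{Prop}\label{anchor}
Every vertex lies in an anchored subgraph. In particular, an edge-preserving self-map of $\cb(S)$ that fixes $A$ pointwise is the identity.
\end{Prop}

Let $\hat A$ be the union of all anchored subgraphs. To show that a finite set $W$ lies in $\hat A$, it is enough to show that any edge-preserving map $\psi\colon W\to\cb(S)$ that fixes $W\cap\hat A$ pointwise fixes $W$ pointwise. For instance, if a finite subset of $\hat A$ has a unique common neighbor, then that neighbor is in $\hat A$.

A point is usually far from being the unique common neighbor of the boundaries of two lines through it. To apply Proposition \ref{closed}, we therefore carry scaffolds along. A line $T$ is \emph{braced} if $\hat A$ contains $\partial T$ and the vertices $(0,D_i),(0,D'_i)$ for some scaffold. A point $x$ is \emph{braced} if $\hat A$ contains $x$ and a scaffold of the poset $\{D:D\geq x\}$.

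\begin{Lem}\label{brace}
\begin{enumerate}
\item A point of $\hat A$ on a braced line is braced.
\item If $x,y\in\hat A$ are distinct points on a line $T$ and $x$ is braced, then $T$ is braced.
\item A point on two distinct braced lines is in $\hat A$.
\end{enumerate}
\end{Lem}

\begin{proof}
Note that a common neighbor of $\partial T$ and of a point $x$ on $T$ has the form $(x,E)$.

(1) Let $x\in\hat A$ lie on the braced line $T$. Let $W$ consist of $\partial T$, $x$ and all $(0,D_i)$ and $(x,D_i)$. Then $\psi(x,D_i)=(x,E_i)$, where the $E_i$ are distinct and pairwise comparable. As $(x,E_i)$ is adjacent to $(0,D_i)$, we have $E_i\geq D_i$. The heights of the $E_i$ are a permutation of $1,\dots,m$, so $E_i=D_i$ for all $i$. The other flag is treated in the same way.

(2) The vertex $\partial T$ is the unique common neighbor of $x$ and $y$, so it is in $\hat A$. Let $(x,D_i)$ be one flag of the scaffold of $x$. Let $W$ consist of $\partial T$, $x$, $y$, $(y,D_m)$ and all $(x,D_i)$ and $(0,D_i)$. Then $\psi(y,D_m)=(y,E)$ for some $E$. The vertex $\psi(0,D_i)$ lies above $\partial T$ and is comparable with both $(x,D_i)$ and $(y,E)$. So it equals $(0,E_i)$ with $0<E_i\leq D_i$. As before, the heights force $E_i=D_i$. Then $E\geq D_m$, so $E=D_m$. Again the other flag is the same.

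(3) Let $x$ be the point. For each of the two lines $T$, put into $W$ the vertices $\partial T$, $x$, $(x,D_m)$, $(x,D_m')$ and the scaffold of $T$. The vertex $\psi(x,D_m)$ is adjacent to $\partial T$ and to all $(0,D_i)$, whose heights are $1,\dots,n-1$. So it is a handlebody $(z,D_m)$. Similarly $\psi(x,D_m')=(z',D_m')$. Now $\psi(x)$ lies strictly above $\partial T$ and below both handlebodies. By the definition of a scaffold, $\psi(x)$ is a point on $T$, and $\psi(x)=z=z'$. This holds for both lines, so $\psi(x)=x$, and $\psi$ fixes all of $W$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{anchor}]
The line $T_0$ is braced. Since the intersection graph of $G$ is connected, parts (1) and (2) of Lemma \ref{brace} show that all $G$-lines and all points of $A_0$ are braced. The same lemma shows that the set of braced points and lines is closed. By Proposition \ref{closed}, every point is in $\hat A$.

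Given a handlebody $V$, choose $g+1$ distinct, pairwise disjoint, non-separating meridians, $g$ of which cut $V$ into a ball. No atom lies below three distinct, pairwise disjoint points. So a common neighbor of these meridians lies above all of them, and equals $V$. Thus $V\in\hat A$.

For the remaining vertices $C$ we induct on $k=\hh(C)$. Take a flag $0=C_0<\dots<C_k=C$. Apply Lemma \ref{isolate} in each factor of (C3) for $C_{k-1}$, and take products. This gives finitely many handlebodies whose only common lower bounds containing $C_{k-1}$ are $C_{k-1}$ and $C$. Then $C$ is the unique common neighbor of these handlebodies and $C_1,\dots,C_{k-1}$.
\end{proof}

\section{Edge-preserving maps as mapping classes}\label{sec:proof}

Take $H=S[e_1,e_3,\dots,e_{2g-1}]$. Any curve disjoint from these $g$ curves is a meridian of $H$. In particular $e_0$ is a meridian, so every $G$-line is an $H$-line. Let $\cf$ be a tame family.

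\begin{Prop}\label{local}
Eventually $\phi$ agrees on $A$ with an element of $\Mod(S)$.
\end{Prop}

We first deduce the main theorems.

\begin{proof}[Proof of Theorem \ref{main}]
Apply Proposition \ref{local} to the family of all locally injective partial maps. Let $Y$ be the resulting finite set, enlarged to contain a chamber. By Proposition \ref{anchor}, there are anchored subgraphs $X_1\subset X_2\subset\cdots$ that contain $Y$ and exhaust the countable graph $\cb(S)$.

Let $\phi\colon X_k\to\cb(S')$ be locally injective and edge-preserving. The image of a chamber is a clique with $2g-1$ vertices, so $g(S')=g$ and we may assume $S'=S$. Then $\phi$ agrees on $A$ with some $h\in\Mod(S)$. Since $X_k$ is anchored, $h^{-1}\phi$ is the inclusion. Uniqueness follows from the second sentence of Proposition \ref{anchor}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{endo}]
As before, we may assume $S'=S$. Clearly (1) implies (2) and (3). A ball of radius three contains the ball of radius two about some handlebody, so (3) implies (4). In (4), we may precompose $f$ with a mapping class so that the handlebody is our $H$, and then $\{f\}$ is tame. So either (2) or (4) implies that $f$ agrees on $A$ with a mapping class, by Theorem \ref{main} or Proposition \ref{local}, respectively. Proposition \ref{anchor} now gives (1).
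\end{proof}

\subsection{The proof of Proposition \ref{local}}
We use Proposition \ref{height} and Lemma \ref{points} freely; each argument applies them to finitely many vertices. An \emph{$H$-chain} is a chain whose plane is bounded by meridians of $H$. Every line in such a plane is an $H$-line, since its boundary cobounds a pair of pants with two meridians.

\begin{Lem}\label{chain}
If $(b,a,c)$ is an $H$-chain, then eventually $\phi(b)$ and $\phi(c)$ are distinct and disjoint, and $\phi(a)$ meets each of them once.
\end{Lem}

\begin{proof}
The point $p_{ij}=t_b^it_c^ja$ lies on the $H$-lines $L_j=\lin{b,t_c^ja}$ and $M_i=\lin{c,t_b^ia}$. The $L_j$ are distinct, as they meet $\lin{a,c}$ in distinct points, and similarly so are the $M_i$. So $(p_{i0})$, $(\partial M_i)$ and $(\partial L_j)$ are test sequences. Choose a six-element set $I$ for them.

If $\phi(c)$ were on $\phi(L_0)$, then $\phi(M_i)=\phi(L_0)$ for every $i\in I$ with $\phi(p_{i0})\neq\phi(c)$. There are at least five such $i$, contrary to the choice of $I$. So $\phi(c)$ is not on $\phi(L_0)$, and in particular $\phi(c)\neq\phi(b)$.

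At most one line passes through both $\phi(b)$ and $\phi(c)$. Hence there is $j\in I$ such that $\phi(L_j)$ differs from $\phi(L_0)$ and misses $\phi(c)$. Also, five of the lines $\phi(M_i)$, $i\in I$, miss $\phi(b)$. Apply Lemma \ref{grid} with $L=\phi(L_0)$, $L'=\phi(L_j)$, $p=\phi(b)$ and $x=\phi(c)$. The point $\phi(a)$ is on $L$, and is collinear with $x$ because both are on $\phi(M_0)$.
\end{proof}

\begin{Lem}\label{farey}
If $T$ is an $H$-line, then eventually there is an isomorphism $\phi_T$ from the Farey graph of $T$ to that of $\phi(T)$ with the following property: for each point $x$ on $T$, eventually $\phi(x)=\phi_T(x)$.
\end{Lem}

\begin{proof}
Choose a non-separating meridian $d$ of $H$ in $S\smallsetminus T$. Together with a band sum of $d$ and $\partial T$, it bounds a plane containing $T$. So any two points $a,b$ on $T$ that meet once extend to an $H$-chain $(b,a,c)$. By Lemma \ref{chain}, eventually $\phi(a)$ and $\phi(b)$ meet once.

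Use the notation of \eqref{ladder} for this chain. The third vertices of the two Farey triangles on the edge $ab$ are $b_{\pm1}$. We claim that eventually $\phi(b_1)\neq\phi(b_{-1})$. By Lemma \ref{chain}, eventually $\phi(a')$ and $\phi(a'')$ are distinct and disjoint from $\phi(a)$. They then lie on neither $\phi(\lin{a,b})$ nor $\phi(\lin{a,c})$. Two distinct points lie on at most one line, so \eqref{ladder} gives, for any fixed $k$ and $l$, eventually
\[
\phi(b_k)=\phi(b_l)\iff\phi(c_{k-1})=\phi(c_{l-1})\iff\phi(b_{k-2})=\phi(b_{l-2}).
\]
By tameness there are odd $k,l$ such that eventually $\phi(b_k)\neq\phi(b_l)$. If $\phi(b_1)=\phi(b_{-1})$, finitely many of the equivalences above would contradict this. The claim follows.

Fix a Farey triangle of $T$, and let $\phi_T$ be the unique isomorphism that agrees with $\phi$ on it. By the claim, agreement eventually spreads from any triangle to its neighbors, and so to any given point.
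\end{proof}

\begin{Lem}\label{pattern}
Eventually $i(\phi(b),\phi(c))=i(b,c)$ for all $b,c\in G$.
\end{Lem}

\begin{proof}
By Lemma \ref{farey}, we need only consider distinct, disjoint $b,c$. After possibly exchanging them, we find infinitely many $H$-lines $\lin{b,a_j}$ such that $a_j$ meets each of $b,c$ once. If $b$ is a meridian, take $a_j=t_c^ja$, where $a$ is any curve meeting each of $b,c$ once.

If neither curve is a meridian, then $b=e_{2k}$ and $c=e_{2l}$ with $1\leq k<l$. Let $a$ be a boundary curve of a neighborhood of $e_{2k+1}\cup\dots\cup e_{2l-1}$. It is a meridian that meets each of $b,c$ once. The boundary $s$ of a neighborhood of $e_1\cup\dots\cup e_{2k}$ is a meridian that separates $b$ from $c$. It crosses $a$, and so, being separating, it crosses $\partial\lin{a,b}$. The meridians $a_j=t_s^ja$ therefore give distinct $H$-lines.

By tameness, two of these lines $T,T'$ eventually have distinct images. Choose five Farey neighbors $y_1,\dots,y_5$ of $b$ on $T$. Each meets $c$ once, so it has an atom in common with $c$. Eventually, then, the $\phi(y_r)$ are distinct Farey neighbors of $\phi(b)$, and each is collinear with $\phi(c)$ or disjoint from it.

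Suppose $\phi(c)$ is not on $\phi(T)$. If it is disjoint from two of the $\phi(y_r)$, then it is disjoint from all of $\phi(T)$. Otherwise it is collinear with four of them, and the point $q$ of Lemma \ref{four} must be $\phi(b)$. In both cases $i(\phi(b),\phi(c))=0$. The same argument applies to $T'$. Finally, if $\phi(c)$ is on both $\phi(T)$ and $\phi(T')$, then it equals $\phi(b)$, and again the intersection number is zero.
\end{proof}

\begin{Lem}\label{normal}
Eventually there is $h=h_\phi\in\Mod(S)$ with the following property: for each point $x$ on a $G$-line, eventually $\phi(x)=h(x)$.
\end{Lem}

\begin{proof}
Any points $e_0',\dots,e_{2g}'$ with the same intersection numbers as $G$ are the images of $e_0,\dots,e_{2g}$ under an orientation-preserving homeomorphism. Indeed, by change of coordinates we may assume $e_k'=e_k$ for $k\geq1$. The complement of a neighborhood of the $e_k$ with $k\neq0,4$ is an annulus if $g=2$, and otherwise a pair of pants with one separating boundary curve. So $e_0$ and $e_0'$ are both boundary curves of a neighborhood of $e_1\cup e_2\cup e_3$. These two boundary curves are exchanged by the hyperelliptic involution that preserves $e_1,\dots,e_{2g}$. Applying this observation to a mirror image of $G$, we also obtain an orientation-reversing $\rho\in\Mod(S)$ that fixes each curve of $G$.

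By Lemma \ref{pattern}, eventually there is $h$ such that $\psi=h^{-1}\phi$ fixes $G$ pointwise. On a $G$-line $T=\lin{a,b}$, the Farey automorphism $h^{-1}\phi_T$ fixes $a$ and $b$. So it is either the identity or the reflection taking $t_a^kb$ to $t_a^{-k}b$.

Let $(b,a,c)$ be a chain in $G$, and suppose that exactly one of $\lin{a,b}$, $\lin{a,c}$ is reflected. The points $t_ab$ and $t_a^2c$ meet once, so eventually their images under $\psi$ have a common atom. These images are $t_a^{\pm1}b$ and $t_a^{\mp2}c$, which meet three times, and so they are collinear. But $c$ meets the first once, and is collinear with the second and meets it twice. This contradicts Fact \ref{triangle}.

So either all $G$-lines are reflected or none is. Since $\rho$ reflects all of them, one of $h$ and $h\rho$ has the required property.
\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
Put $\psi=h_\phi^{-1}\phi$. Let $K$ consist of the points $x$ and the lines $T$ for which $\psi$ eventually fixes $x$ or $\partial T$, respectively. By Lemma \ref{normal}, $K\supset A_0$. Rule (R1) holds, since $\partial\lin{x,y}$ is the unique common neighbor of $x$ and $y$. If $g=2$, then $A=A_0\cup\{\partial T_0\}$ and we are done.

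Suppose $g\geq3$; we check (R2). Let $(b,a,c)$ be a chain with plane $\Sigma$, and suppose that $s=\partial\lin{a,b}$ and $s'=\partial\lin{a,c}$ are eventually fixed. Then eventually $\psi(a)$ is a body of height two with meridians $s$ and $s'$. These are distinct non-peripheral curves in the four-holed sphere $\Sigma\smallsetminus a$, so they cross. The curve $s$ cuts this sphere into pairs of pants with boundaries $(s,a,a)$ and $(s,d,d')$, where $\partial\Sigma=d\cup d'$. By (C6), either $a$ is a meridian of $\psi(a)$, or both $d$ and $d'$ are. Since $g\geq3$, the points $d,d'$ are distinct, so no body of height two contains both. Hence $\psi(a)=a$.

By Proposition \ref{closed}, $K$ contains all points and lines. Each $C\in A$ is obtained by compressing a disjoint collection of points and boundaries of lines. Eventually $\psi$ fixes these curves and preserves the height of $C$. Then $C\leq\psi(C)$ by (C1), and so $\psi(C)=C$.
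\end{proof}

\subsection{Maps that are not geometric}\label{sec:examples}

\emph{Targets of higher genus.} If $g(S')>g$, there is an $S'$-compression body whose interior boundary consists of a copy of $S$ and a torus $F$. By (C3), $\cb(S')$ contains $\cp(S)\times\cp(F)$. Let $\tau$ be any function from $S$-handlebodies to $F$-handlebodies. Send each handlebody $V$ to $(V,\tau(V))$, and every other vertex $C$ to $(C,0)$. This gives uncountably many embeddings of $\cb(S)$ as an induced subgraph of $\cb(S')$. Only countably many maps arise by gluing along a fixed homeomorphism, so the theorems fail in higher genus even if such maps are counted as geometric.

\smallskip
\emph{Surjective self-maps.} By Lemma \ref{gallery}, there is an infinite gallery $\ch^0,\ch^1,\dots$ that visits every chamber. Fix a base vertex. Send a vertex of height $i$ at distance $d$ from the base to the vertex of height $i$ in $\ch^{\lfloor d/3\rfloor}$. This map is edge-preserving, since vertices of different heights in equal or consecutive chambers are adjacent. As $\cb(S)$ has infinite diameter \cite{MS}, for each $k$ some vertex has distance $3k+1$ from the base. Any chamber containing that vertex maps onto $\ch^k$. So the map is surjective, although it sends every ball to a finite set.

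\smallskip
\emph{Balls of radius one.} Let $g=2$, and fix a chamber $s<a<V$. Fix the star of $a$ pointwise, and send every other vertex to $s$, $a$ or $V$ according to its height. Vertices of different heights in this star are adjacent, so the map is edge-preserving. It is injective on the ball of radius one about $a$, but it is not an automorphism.

\begin{thebibliography}{99}

\bibitem{AL1} J.~Aramayona and C.~J.~Leininger, \emph{Finite rigid sets in curve complexes}, J. Topol. Anal. \textbf{5} (2013).

\bibitem{AL2} J.~Aramayona and C.~J.~Leininger, \emph{Exhausting curve complexes by finite rigid sets}, Pacific J. Math. \textbf{282} (2016).

\bibitem{BV} I.~Biringer and N.~G.~Vlamis, \emph{Automorphisms of the compression body graph}, J. Lond. Math. Soc. \textbf{95} (2017). Numbering follows arXiv:1508.02993.

\bibitem{BM} T.~E.~Brendle and D.~Margalit, \emph{Commensurations of the Johnson kernel}, Geom. Topol. \textbf{8} (2004).

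\bibitem{dP} R.~de Pool, \emph{Finite rigid sets of the non-separating curve complex}, arXiv:2210.05317.

\bibitem{FM} B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem{Hem} J.~Hempel, \emph{3-manifolds as viewed from the curve complex}, Topology \textbf{40} (2001).

\bibitem{Hen} S.~Hensel, \emph{Rigidity and flexibility for handlebody groups}, Comment. Math. Helv. \textbf{93} (2018).

\bibitem{HH1} J.~Hern\'andez Hern\'andez, \emph{Exhaustion of the curve graph via rigid expansions}, arXiv:1611.08010.

\bibitem{HH2} J.~Hern\'andez Hern\'andez, \emph{Edge-preserving maps of curve graphs}, arXiv:1611.08328.

\bibitem{Iv} N.~V.~Ivanov, \emph{Automorphisms of complexes of curves and of Teichm\"uller spaces}, Internat. Math. Res. Notices (1997), no.~14.

\bibitem{KLS} A.~E.~Kent, C.~J.~Leininger and S.~Schleimer, \emph{Trees and mapping class groups}, J. Reine Angew. Math. \textbf{637} (2009).

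\bibitem{MS} J.~Maher and S.~Schleimer, \emph{The compression body graph has infinite diameter}, Algebr. Geom. Topol. \textbf{21} (2021).

\bibitem{Sh} K.~J.~Shackleton, \emph{Combinatorial rigidity in curve complexes and mapping class groups}, Pacific J. Math. \textbf{230} (2007).

\end{thebibliography}

\end{document}
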